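# Charge and spin Virasoro algebras of the Hubbard chain from the electronic energy density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two Virasoro algebras of the repulsive Hubbard chain in a magnetic field are generated by local electron operators. Between low-lying Bethe states, the Fourier modes of the energy density converge to the charge and spin Virasoro generators, weighted by their velocities. The generators are bilinear in the pseudoparticle operators, and each algebra has conformal anomaly one. The result holds for every $U>0$, at all densities and magnetizations of the $U(1)\otimes U(1)$ sector outside one curve. It rests on an exact finite-size identity, derived from the Yangian generators, which makes the matrix elements of the energy, charge and spin densities proportional.

## I. INTRODUCTION

In this paper we derive the operator content of the critical point of the Hubbard chain from its microscopic Hamiltonian. By the critical point we mean the limit of a long ring, restricted to Bethe states with finitely many excitations near the Fermi points.

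Conformal invariance can be studied there in two ways:

(i) through the finite-size spectrum;

(ii) through the stress tensor.

Woynarovich and Frahm and Korepin [2] followed the first route and found two $c=1$ theories with different velocities. Carmelo, Castro Neto and Campbell [1] took up the second. They wrote a stress tensor and Virasoro generators in terms of pseudoparticle operators, which act on the Bethe quantum numbers. Their tensor belongs to a linearized pseudoparticle theory, and its relation to local electron operators was left open.

For chains with one velocity, Koo and Saleur [3] conjectured that the Virasoro generators are limits of Fourier modes of the energy density. There is extensive evidence for this [4,5], and there are proofs for free fermions [6]. Form-factor asymptotics have been obtained for the XXZ and $SU(3)$ chains [7,8], and the Gaussian limit of the six-vertex height function has been proved in a range of couplings [9]. These results do not cover the Hubbard chain, for which even the norm formula was proposed as a conjecture [10]. We know of no proof of a Koo–Saleur formula for an interacting chain with several velocities.

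Our goal is to give one for the model of Ref. [1]. The main new ingredient is an exact identity involving the Yangian generators of Uglov and Korepin [11] and Shastry's conserved charge [12]. A related fact is known for rational spin chains, where the commutator of a Yangian generator with the energy density is a lattice derivative [13]. Our identity reduces the problem to the particle densities. We treat these with the $gl(2|1)$ determinant of Ref. [14] and a residue argument of the kind used in Ref. [15].

Section II defines the states and states the result. Section III proves the exact identity, and Sec. IV the required estimates on the rapidities. The density modes are treated in Sec. V and the Virasoro algebras in Sec. VI. Section VII contains concluding remarks. Two algebraic steps are given in the Appendices.

## II. PSEUDOPARTICLE STATES AT THE CRITICAL POINT

Let $L\ge6$ be even, $U=4u>0$, $\sigma=\pm1$ and $\bar n_{x\sigma}=n_{x\sigma}-\frac12$. Put
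$$\mathsf t_{x\sigma}=c^\dagger_{x\sigma}c_{x+1\,\sigma}+{\rm h.c.},\qquad \mathsf j_{x\sigma}=-ic^\dagger_{x\sigma}c_{x+1\,\sigma}+{\rm h.c.},$$
and let $\mathsf t^{(2)}_{x\sigma},\mathsf j^{(2)}_{x\sigma}$ be the same operators for the sites $x-1,x+1$. The Hamiltonian of the ring is
$$H=\sum_{x=1}^Lh_x,\qquad h_x=-\tfrac12\sum_\sigma(\mathsf t_{x-1\,\sigma}+\mathsf t_{x\sigma})+U\bar n_{x\uparrow}\bar n_{x\downarrow}.\tag1$$

We recall the Bethe solution [16,17] for $N$ electrons with $M$ down spins. Write $z_j=e^{ik_j}$ and $\lambda_j=\sin k_j$. For $x_1\le\dots\le x_N$,
$$\psi(x)=\sum_{\pi\in S_N}{\rm sgn}\,\pi\;w(\lambda_{\pi1},\dots,\lambda_{\pi N};\Lambda)\prod_jz_{\pi j}^{x_j}.\tag2$$
The component of $w\in(\mathbb C^2)^{\otimes N}$ with down spins in the slots $y_1<\dots<y_M$ is the polynomial
$$\sum_{\tau\in S_M}\prod_{a<b}\frac{\Lambda_{\tau a}-\Lambda_{\tau b}-2iu}{\Lambda_{\tau a}-\Lambda_{\tau b}}\prod_a\prod_{j<y_a}(\Lambda_{\tau a}-\lambda_j-iu)\prod_{j>y_a}(\Lambda_{\tau a}-\lambda_j+iu).\tag3$$
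With $P_{j,j+1}$ the exchange of two spins,
$$w(\dots,\lambda_{j+1},\lambda_j,\dots)=\frac{(\lambda_j-\lambda_{j+1})P_{j,j+1}+2iu}{\lambda_j-\lambda_{j+1}+2iu}\,w(\dots,\lambda_j,\lambda_{j+1},\dots).\tag4$$

We denote a root by $\theta$. It is a $k$ for the color $\alpha=c$ and a $\Lambda$ for $\alpha=s$, and we set $\lambda_c(\theta)=\sin\theta$, $\lambda_s(\theta)=\theta$. Primes denote derivatives. Let
$$\Theta_{cc}=0,\qquad \Theta_{cs}(\lambda)=\Theta_{sc}(\lambda)=\frac1\pi\arctan\frac\lambda u,\qquad \Theta_{ss}(\lambda)=-\frac1\pi\arctan\frac\lambda{2u}.$$
The Lieb–Wu equations are
$$Z_\alpha(\theta_j)=I_j+\phi\,e^\sigma_\alpha,\qquad Z_\alpha(\theta)=\delta_{\alpha c}\frac{L\theta}{2\pi}+\sum_{\beta,l}\Theta_{\alpha\beta}\big(\lambda_\alpha(\theta)-\lambda_\beta(\theta_l)\big),\tag5$$
with $I_j\in\mathbb Z+M/2$ for $c$ and $I_j\in\mathbb Z+(N-M+1)/2$ for $s$. Here $e^\uparrow=(1,-1)$ and $e^\downarrow=(0,1)$. The auxiliary parameter $\phi$ twists the boundary condition of the $\sigma$ electrons by $e^{2\pi i\phi}$.

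For $\phi=0$, a solution gives $H\psi=E\psi$ with $E=UL/4-\sum_j(2\cos k_j+U/2)$. Its momentum is $P=\sum k_j=(2\pi/L)\sum I_j$, where the last sum runs over both colors.

A point of the $U(1)\otimes U(1)$ sector is specified by Fermi rapidities $0<Q_c<\pi$ and $0<Q_s<\infty$. Define
$$(Kf)_\alpha(\theta)=\sum_\beta\int_{-Q_\beta}^{Q_\beta}\Theta'_{\alpha\beta}\big(\lambda_\alpha(\theta)-\lambda_\beta(\vartheta)\big)\lambda'_\beta(\vartheta)f_\beta(\vartheta)\,d\vartheta .$$
The root densities, dressed charges and dressed energies solve
$$\rho=\frac{\delta_{\alpha c}}{2\pi}+K^T\rho,\qquad \xi^\sigma=e^\sigma+K\xi^\sigma,\qquad \varepsilon=\varepsilon^0+K\varepsilon,\tag6$$
where $\varepsilon^0_\alpha=-\delta_{\alpha c}(2\cos\theta+U/2)-\sum_\sigma\mu_\sigma e^\sigma_\alpha$. The densities $\rho_\alpha$ are strictly positive (Theorem 1 and Lemma 3 of the second paper in Ref. [17]).

The chemical potentials $\mu_\sigma$ are fixed by $\varepsilon_\alpha(Q_\alpha)=0$. We put $n_\alpha=\int_{-Q_\alpha}^{Q_\alpha}\rho_\alpha$ and $v_\alpha=\varepsilon_\alpha'(Q_\alpha)/2\pi\rho_\alpha(Q_\alpha)$. As in Ref. [1], $\xi^1$ is the dressed-charge matrix and $\xi^0$ its inverse transpose:
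$$\xi^1_{\alpha c}=(\xi^\uparrow_\alpha+\xi^\downarrow_\alpha)(Q_\alpha),\qquad \xi^1_{\alpha s}=\xi^\downarrow_\alpha(Q_\alpha).$$
Lemma 1 below shows that $\mu_\sigma$ and $\xi^0$ are well defined.

Fix a constant $C$. A *tower* is specified by four edges $I^\iota_\alpha$, $\iota=\pm$, each halfway between two allowed quantum numbers, with $|I_\alpha^\iota-\iota Ln_\alpha/2|\le C$. Its reference state fills all quantum numbers between the edges. We set
$$\delta N_\alpha=I^+_\alpha-I^-_\alpha-Ln_\alpha,\qquad D_\alpha=\tfrac12(I_\alpha^++I_\alpha^-),\qquad q_{\alpha\iota}=\sum_\beta\big(\iota\,\xi^1_{\alpha\beta}D_\beta+\tfrac12\xi^0_{\alpha\beta}\,\delta N_\beta\big).\tag7$$

Near an edge, write a quantum number as $I_\alpha^\iota+\iota p$ with $p\in\mathbb Z+\frac12$. The states $I$ of the tower arise by creating particle–hole pairs at each edge, with total level $\sum p_{\rm particle}-\sum p_{\rm hole}\le C$. In the language of Ref. [1], the reference states are of types (A) and (B), and the others of type (C).

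Let $|I)$ be the corresponding Fock state of pseudoparticles $b^\dagger_{p\alpha\iota}$, created in order of increasing quantum number. The operators
$$\begin{aligned}
\mathsf J^{\alpha\iota}_n&=\sum_p:\!b^\dagger_{p-n\,\alpha\iota}b_{p\alpha\iota}\!:+\,q_{\alpha\iota}\delta_{n0},\\
\mathsf L^{\alpha\iota}_n&=\sum_p\Big(p-\frac n2+q_{\alpha\iota}\Big):\!b^\dagger_{p-n\,\alpha\iota}b_{p\alpha\iota}\!:+\,\tfrac12q^2_{\alpha\iota}\delta_{n0}
\end{aligned}\tag8$$
are the standard free-fermion currents and Virasoro generators. They have $c=1$ and highest weights $h_\alpha^\iota=q_{\alpha\iota}^2/2$.

On the electronic side we define
$$\mathcal N^\sigma_n=\sum_xe^{-2\pi inx/L}n_{x\sigma},\qquad \mathcal H_n=\frac L{2\pi}\sum_xe^{-2\pi inx/L}\Big(h_x-\sum_\sigma\mu_\sigma n_{x\sigma}\Big).\tag9$$

**Theorem 1.** *Let $U>0$ and $Q_c\ne\pi/2$. For large even $L$, every state $I$ of a tower corresponds to a real solution of (5) at $\phi=0$ with nonzero Bethe vector. The normalized vectors $|I\rangle$ can be given phases such that, for fixed $n\neq0$ and any two states of the tower,*
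$$\langle\tilde I|\mathcal H_n|I\rangle=\sum_{\alpha=c,s}v_\alpha\,(\tilde I|\,\mathsf L_n^{\alpha+}+\mathsf L_{-n}^{\alpha-}\,|I)+O(L^{-1/3}).\tag{10}$$
*For $n=0$ the same holds after subtracting from $\mathcal H_0$ a constant that depends only on $L$ and the tower.*

Error constants may depend on $U$, $Q_\alpha$, $C$ and $n$. Throughout, a tilde marks the bra, and $\Delta$ means bra value minus ket value.

## III. YANGIAN GENERATORS AND THE ENERGY DENSITY

In this section $L$ is finite and the states need not be low lying. Define
$$X_\uparrow=\sum_j\sin k_j-\sum_a\Lambda_a,\qquad X_\downarrow=\sum_a\Lambda_a,\qquad G=2\sum_j(\sin2k_j+U\sin k_j).$$

**Theorem 2.** *Between any two periodic Bethe vectors with real roots and the same $N,M$,*
$$\Delta X_\sigma\,\langle h_x\rangle=-\big(\sin\Delta P+\tfrac14\Delta G\big)\langle n_{x\sigma}\rangle,\qquad \Delta X_\uparrow\langle n_{x\downarrow}\rangle=\Delta X_\downarrow\langle n_{x\uparrow}\rangle .\tag{11}$$

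*Proof.* Let $S_x^+=c^\dagger_{x\uparrow}c_{x\downarrow}$ and $\eta_x=(-1)^xc_{x\downarrow}c_{x\uparrow}$, with sums $S^+$ and $\eta$. We use two known facts. First, $S^+\psi=\eta\psi=0$ [18]. Second, $\psi$ is an eigenvector, with eigenvalue $G$, of Shastry's charge [12,16]
$$\hat G=\sum_{x,\sigma}\big[\mathsf j^{(2)}_{x\sigma}-U\,\mathsf j_{x\sigma}(\bar n_{x,-\sigma}+\bar n_{x+1,-\sigma})\big].$$

With $\mathsf j_\sigma=\sum_x\mathsf j_{x\sigma}$, introduce the Hermitian operators
$$\begin{aligned}
\hat X_z&=\tfrac12(\mathsf j_\uparrow-\mathsf j_\downarrow)+\frac{iU}2\sum_{1\le x<y\le L}(S_x^+S_y^--S_x^-S_y^+),\\
\hat X_\rho&=\tfrac12(\mathsf j_\uparrow+\mathsf j_\downarrow)-\frac{iU}2\sum_{1\le x<y\le L}(\eta_x^\dagger\eta_y-\eta_x\eta_y^\dagger).
\end{aligned}$$
On the infinite line these are Yangian generators [11]. On the ring they do not commute with $H$.

*Commutators.* For one spin species,
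$$[\mathsf j,n_x]=i(\mathsf t_x-\mathsf t_{x-1}),\qquad [\mathsf j^{(2)},n_x]=i(\mathsf t^{(2)}_{x+1}-\mathsf t^{(2)}_{x-1}),$$
$$[\mathsf j,\mathsf t_x]=i(\mathsf t^{(2)}_{x+1}-\mathsf t^{(2)}_x+2n_{x+1}-2n_x).$$
The hopping on a bond commutes with the total spin of that bond. For a bond other than $(L,1)$, only one term of the double sum in $\hat X_z$ therefore fails to commute with it. For that term,
$$i(S_x^+S_{x+1}^--S_x^-S_{x+1}^+)=\tfrac12(\mathsf j_{x\uparrow}\mathsf t_{x\downarrow}-\mathsf t_{x\uparrow}\mathsf j_{x\downarrow}),$$
and the commutator of this operator with $\mathsf t_{x\uparrow}+\mathsf t_{x\downarrow}$ is $i\sum_\sigma\sigma\,\mathsf t_{x\sigma}(\bar n_{x,-\sigma}-\bar n_{x+1,-\sigma})$.

For $1<x<L$, the terms of order $U$ in $[\hat X_z,h_x]$ thus add up to
$$\frac{iU}4\sum_\sigma\sigma\big[\mathsf t_{x\sigma}(\bar n_{x,-\sigma}+\bar n_{x+1,-\sigma})-\mathsf t_{x-1\,\sigma}(\bar n_{x-1,-\sigma}+\bar n_{x,-\sigma})\big].$$
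This is the order-$U$ part of $-\frac14[\hat G,m_x]$, where $m_x=n_{x\uparrow}-n_{x\downarrow}$. Adding the free terms, and writing $n_x=n_{x\uparrow}+n_{x\downarrow}$ from now on, we obtain
$$\begin{aligned}
[\hat X_z,h_x]&=-\tfrac14[\hat G,m_x]+\tfrac i2(m_{x-1}-m_{x+1}),\\
[\hat X_\rho,h_x]&=-\tfrac14[\hat G,n_x]+\tfrac i2(n_{x-1}-n_{x+1}),\\
[\hat X_z,n_x]&=[\hat X_\rho,m_x].
\end{aligned}\tag{12}$$
The second line is the image of the first under $c_{x\downarrow}\to(-1)^xc_{x\downarrow}^\dagger$, $U\to-U$. In the third line only the currents contribute.

*Action on Bethe vectors.* We claim that, for some vectors $\chi_1,\chi_2$,
$$\hat X_z\psi=(X_\uparrow-X_\downarrow)\psi+S^-\chi_1,\qquad \hat X_\rho\psi=(X_\uparrow+X_\downarrow)\psi+\eta^\dagger\chi_2.\tag{13}$$

Consider two adjacent slots in (2), suppressing the others. For $x>y$ the true wave function differs from the exponential sum by a singlet, whose $\uparrow\downarrow$ component is $d(x,y)=-\psi^{\downarrow\uparrow}(y,x)-\psi^{\uparrow\downarrow}(x,y)$.

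Let $\Gamma_x=d(x+1,x)$, regarded as a state of the other $N-2$ electrons, with the two slots inserted after all electrons at sites $\le x$. Then
$$\Gamma_x+\Gamma_{x-1}=U\,c_{x\downarrow}c_{x\uparrow}\psi .\tag{14}$$
If no other electron is at $x$, this is the two-body scattering condition contained in (4). The remaining case is proved in Appendix A.

The one-body operator $\mathsf j/2$ multiplies a plane wave by $\sin k$. A hop leaves the ordered region only when it starts from a doubly occupied site. For $\frac12(\mathsf j_\uparrow-\mathsf j_\downarrow)$, Eq. (14) gives the resulting correction as $(U/2i)\sigma_j^z\psi$, where $j,j+1$ are the two slots. On a singlet this equals $(iU/2)(\sigma_j^+\sigma^-_{j+1}-\sigma_j^-\sigma^+_{j+1})\psi$, which is the same-site term missing from the double sum.

Hence $\hat X_z$ acts on each amplitude $w$ of (2) as
$$\mathcal Y=\sum_j\lambda_j\sigma_j^z+2iu\sum_{j<l}(\sigma_j^+\sigma_l^--\sigma_j^-\sigma_l^+).$$
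Now $w\propto\prod_aT_{12}(\Lambda_a)|\!\uparrow\cdots\uparrow\rangle$, where $T(\mu)$ is the monodromy matrix with factors $\mu-\lambda_j+iu\,\vec\sigma\cdot\vec\sigma_j$. The coefficient of $\mu^{-2}$ in $(T_{11}-T_{22})(\mu)/\prod_j(\mu-\lambda_j)$ is $2iu\mathcal Y$.

In the standard formula for $(T_{11}-T_{22})w$, the wanted terms contribute $2iu(\sum\lambda_j-2\sum\Lambda_a)w$ at this order. The unwanted terms carry $\mu^{-1}T_{12}(\mu)\sim2iu\,\mu^{N-2}S^-$. This proves the first equation in (13).

For $\frac12(\mathsf j_\uparrow+\mathsf j_\downarrow)$ the correction is $\frac1{2i}\sum_xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow}(\Gamma_x-\Gamma_{x-1})$. Summing (14) with alternating signs gives
$$(-1)^x(\Gamma_x-\Gamma_{x-1})=U\sum_y{\rm sgn}(x-y)\,\eta_y\psi+\Gamma_0+\Gamma_L .$$
The first term cancels the double sum in $\hat X_\rho$. What remains is $\eta^\dagger(\Gamma_0+\Gamma_L)/2i$, which proves the second equation.

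*Matrix elements.* The operators $h_x,n_x$ commute with $S^+$, and $h_x,m_x$ commute with $\eta$. The vectors $\chi_1,\chi_2$ therefore drop out of the matrix elements of (12). Since $\langle n_{x\pm1\,\sigma}\rangle=e^{\mp i\Delta P}\langle n_{x\sigma}\rangle$, sums and differences of these matrix elements give (11). Translation invariance extends the result to all $x$. ∎

## IV. RAPIDITIES AND DRESSED CHARGES

The factors in (11) vanish as $L\to\infty$, so we need their leading terms.

**Lemma 1.** *The operator $1-K$ is invertible. As functions of real $\lambda$, the dressed charges $\xi_c^\uparrow,\xi_c^\downarrow,\xi_s^\downarrow$ are positive and $\xi_s^\uparrow$ is negative. In particular, the matrix $\xi_\alpha^\sigma(Q_\alpha)$ is invertible.*

*Proof.* We use the rearrangement of Ref. [17]. Let $K_m(\lambda)=mu/\pi(\lambda^2+m^2u^2)$ and $r(\lambda)=1/[4u\cosh(\pi\lambda/2u)]$, so that $\int r=\frac12$. Let $1_c,1_s$ be the indicators of $|\lambda|\le\sin Q_c$ and $|\lambda|\le Q_s$. Inverting $1+K_2*$ on the line turns the equation for $\xi$ into
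$$\xi=(e_c,\tfrac12e_s)+W\xi,\qquad Wf=\big(K_1*1_sf_s,\;\;r*1_cf_c+r*K_1*(1-1_s)f_s\big).$$
The operator $W$ preserves positivity, and its supremum norm is less than one. This gives invertibility and $\xi^\downarrow>0$.

The function $f=(1,0)-\xi^\uparrow$ solves $(1-W)f=(0,\,r*(1-1_c))$, so $f>0$. Also
$$(1-W)\big((1,1)-f\big)=(1-K_1*1_s,\;r*K_1*1_s)>0,$$
so both components of $f$ are less than one. ∎

Define
$$Y=-P-\tfrac14G-\sum_\sigma\mu_\sigma X_\sigma,\qquad \omega_\alpha=\frac{\lambda'_\alpha(Q_\alpha)}{\rho_\alpha(Q_\alpha)}.$$
We order the roots of each color by their quantum numbers.

**Lemma 2.** *For large $L$ and complex $|\phi|\le1$, each state of a tower has a solution of (5) that is analytic in $\phi$ and real for real $\phi$. If the bra is twisted and the ket is not, then*
$$\tilde\theta_j-\theta_j=\frac{\tilde I_j-I_j+\phi\,\xi^\sigma_\alpha(\theta_j)}{L\rho_\alpha(\theta_j)}+O(L^{-2}).\tag{15}$$
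*At $\phi=0$, with sums over the occupied $p$ at the edge $(\alpha,\iota)$,*
$$\begin{aligned}
\Delta X_\sigma&=\frac1L\sum_{\alpha,\iota}\iota\,\omega_\alpha\,\xi^\sigma_\alpha(Q_\alpha)\,\Delta\!\sum p+O(L^{-2}),\\
\Delta Y&=\frac{2\pi}{L^2}\sum_{\alpha,\iota}\iota\,\omega_\alpha v_\alpha\,\Delta\!\sum\tfrac12(p+q_{\alpha\iota})^2+O(L^{-3}),\\
\Delta E&=\frac{2\pi}L\sum_{\alpha,\iota}v_\alpha\,\Delta\!\sum p+O(L^{-2}).
\end{aligned}\tag{16}$$

*Proof.* We allow the $I_j$ to take real values within bounded distance of their reference values. The points defined by $L\int_0^{\theta_j}\rho_\alpha=I_j$ satisfy (5) up to $O(1)$. Within $O(1/L)$ of them, $Z'=L\rho+O(1)$ and the Jacobian is $(1-K_L)\,{\rm diag}\,Z'(\theta_j)$. Here $K_L$ is $K$ with $\int d\vartheta$ replaced by $\sum_l1/Z'(\theta_l)$.

This quadrature has error $O(1/L)$ on smooth functions. By Lemma 1, $(1-K_L)^{-1}$ is therefore uniformly bounded in the supremum norm. The second derivative of the system is $O(L)$ in that norm. The contraction principle gives a locally unique solution at distance $O(1/L)$, with the stated analyticity and reality.

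Now interpolate linearly between two states of the tower. Only boundedly many $I_j$ move, so $Z'(\theta_j)\,d\theta_j=dI_j+\xi^\sigma d\phi$ up to $O(1/L)$. This proves (15).

For any sum $\sum_lg_\alpha(\theta_l)$, the transposed Jacobian gives
$$\frac{\partial}{\partial I_j}\sum_lg(\theta_l)=\frac{[(1-K_L^T)^{-1}g'](\theta_j)}{Z'(\theta_j)},\qquad (1-K_L^T)^{-1}\lambda'=\lambda'(1-K_L)^{-1}.\tag{17}$$
For $X_\sigma$ we have $g'=\lambda'e^\sigma$, which gives the first line of (16). For $E$ we have $g'=\varepsilon^{0\prime}$. Integration by parts shows that $\varepsilon'=\varepsilon^{0\prime}+K^T\varepsilon'$, which gives the third line.

For $Y$, differentiation gives $g'=\lambda'\varepsilon^0$. Here we gain an order, because $(K_L-K)\varepsilon=O(L^{-2})$. Indeed, the sum is a midpoint rule in the variable $Z$, apart from boundedly many terms near the edges. Those terms and the $O(1/L)$ displacement of the edges contribute $O(L^{-2})$, since $\varepsilon(\pm Q)=0$. Thus $(1-K_L)^{-1}\varepsilon^0=\varepsilon+O(L^{-2})$.

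Define $\theta_\alpha^\iota$ by $Z_\alpha(\theta^\iota_\alpha)=I_\alpha^\iota$, and put $\hat q_{\alpha\iota}=L\rho_\alpha(Q_\alpha)(\iota\theta_\alpha^\iota-Q_\alpha)$. For $I_j=I^\iota_\alpha+\iota p$, Eq. (17) becomes
$$\frac{\partial Y}{\partial I_j}=\frac{2\pi}{L^2}\,\omega_\alpha v_\alpha\,(p+\hat q_{\alpha\iota})+O(L^{-3}).$$
The second line of (16) follows once we show $\hat q=q+O(1/L)$. This is the usual finite-size calculation [2].

Moving boundedly many $I_j$ changes $\hat q$ by $O(1/L)$. Shifting all quantum numbers and both edges of color $\beta$ by $D_\beta$ changes it by $\iota\xi^1_{\alpha\beta}D_\beta+O(1/L)$, as in (15). For $D=0$, reflection symmetry gives $\hat q_{\alpha+}=\hat q_{\alpha-}$ in the reference state.

Finally, the midpoint rule gives $Z'=L\delta_{\alpha c}/2\pi+K^TZ'+O(1/L)$, with the integrals taken between the $\theta^\iota$. Pairing this with the dressed charges yields $\delta N_\beta=\sum_{\alpha,\iota}\xi^1_{\alpha\beta}\hat q_{\alpha\iota}+O(1/L)$. These relations determine $\hat q$ and agree with (7). ∎

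## V. DENSITY MODES AND AFFINE LIE ALGEBRAS

The identity (11) fixes only ratios, and the densities supply the normalization. For the ground state and the smallest momentum, the next formula was obtained from Landau kinetic equations in Refs. [1,19].

**Lemma 3.** *For large $L$ the Bethe vectors of a tower are nonzero. Their phases can be chosen so that, for $n\ne0$ and both $\sigma$,*
$$\langle\tilde I|\mathcal N_n^\sigma|I\rangle=\sum_\alpha\xi_\alpha^\sigma(Q_\alpha)\,(\tilde I|\,\mathsf J_n^{\alpha+}+\mathsf J_{-n}^{\alpha-}\,|I)+O(L^{-1/3}).\tag{18}$$

*Proof.* Let $\mathcal O_{\tilde II}(\phi)$ be the overlap of the twisted bra with the untwisted ket, both in the form (2), continued analytically from real $\phi$. Shifting the summation range by one site shows that inserting $e^{2\pi i\phi n_{L\sigma}}$ multiplies the overlap by $e^{i\Delta P(\phi)}$.

Both sides of (18) vanish unless $\Delta P(0)=-2\pi n/L$. In that case $\mathcal O_{\tilde II}(0)=0$, and differentiation gives
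$$\langle\tilde\psi|\mathcal N_n^\sigma|\psi\rangle=-n\,[1+O(1/L)]\,\mathcal O'_{\tilde II}(0).\tag{19}$$

We evaluate the overlap on the circle $|\phi|=L^{-2/3}$. There (15) implies
$$F_\alpha\equiv Z_\alpha-\tilde Z_\alpha+\phi e_\alpha^\sigma=\phi\,[\xi_\alpha^\sigma+O(L^{-1/3})],\tag{20}$$
uniformly for $\lambda$ in a thin complex neighborhood of any bounded real interval. Appendix B proves that, on this circle,
$$\mathcal O_{\tilde II}(\phi)=\tilde\Omega_{\tilde I}(\phi)\,\Omega_I\,[1+O(L^{-1/3})]\,\det\mathsf A^c\det\mathsf A^s,\tag{21}$$
where
$$\mathsf A^c_{lm}=\frac{\sin\pi F_c(\tilde k_l)}{2\pi Z_c'(k_m)\sin\frac12(\tilde k_l-k_m)},\qquad \mathsf A^s_{lm}=\frac{\sin\pi F_s(\Lambda_m)}{\pi Z_s'(\Lambda_m)(\tilde\Lambda_l-\Lambda_m)}.$$
The factor $\tilde\Omega_{\tilde I}$ is analytic and has no zeros in the closed disk. The factor $\Omega_I$ is nonzero and independent of $\phi$ and $\sigma$.

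The entries are estimated from $Z(\tilde\theta_l)-Z(\theta_m)=\tilde I_l-I_m+F(\tilde\theta_l)$:

- If $\tilde I_l=I_m$, the entry is $1+O(L^{-4/3})$.
- Otherwise it is $O(|\phi|/|\tilde I_l-I_m|)$.
- If the two quantum numbers are distinct and near the same edge, it equals $\phi[\xi_\alpha^\sigma(Q_\alpha)+O(L^{-1/3})]/(\tilde I_l-I_m)$.

The block of common quantum numbers is thus $1+\mathsf E$, where ${\rm tr}\,\mathsf E$ and ${\rm tr}\,\mathsf E^\dagger\mathsf E$ are $O(L^{-1/3})$. Its determinant is $1+O(L^{-1/3})$, and its inverse is bounded. The boundedly many remaining rows and columns have norm $O(|\phi|)$, so the Schur complement changes their block by $O(|\phi|^2)$.

It follows that $\det\mathsf A^c\det\mathsf A^s$ equals

- $1+O(L^{-1/3})$ if the states coincide;
- $\pm\phi[\xi^\sigma_\alpha(Q_\alpha)/m+O(L^{-1/3})]$ if one $\alpha$ quantum number is moved by $m$;
- $O(|\phi|^2)$ otherwise.

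The sign comes from reordering the rows, so it is the sign of the corresponding matrix element of $b^\dagger b$.

The function $\mathcal O/\tilde\Omega\Omega$ is analytic in the disk, and Cauchy's formula gives its value and derivative at $0$. In particular $\|\psi_I\|^2=\tilde\Omega_I(0)\Omega_I[1+O(L^{-1/3})]\ne0$. Equation (19) then gives (18), with the right side multiplied by $\nu_I/\nu_{\tilde I}$, where $\nu_I=\Omega_I/\|\psi_I\|$.

For states differing by one pair, $(\mathcal N_n^\sigma)^\dagger=\mathcal N^\sigma_{-n}$ and Lemma 1 force $|\nu_I/\nu_{\tilde I}|=1+O(L^{-1/3})$. Any two states of the tower are joined by boundedly many such steps. Absorbing the phases of the $\nu_I$ into the vectors completes the proof. ∎

## VI. ELECTRONIC REPRESENTATION OF THE VIRASORO ALGEBRAS

*Proof of Theorem 1.* The case $n=0$ is the last line of (16). For $n\neq0$ we may assume $\Delta P=-2\pi n/L$. Since $\sin\Delta P=\Delta P+O(L^{-3})$, Theorem 2 gives, for both $\sigma$,
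$$\Delta X_\sigma\,\langle\tilde I|\mathcal H_n|I\rangle=\frac L{2\pi}\,[\Delta Y+O(L^{-3})]\,\langle\tilde I|\mathcal N_n^\sigma|I\rangle .\tag{22}$$

The two integers $\sum_\iota\iota\,\Delta\sum p$, one for each color, add up to $-n\ne0$. The matrix $\omega_\alpha\xi^\sigma_\alpha(Q_\alpha)$ is invertible, by Lemma 1 and because $\cos Q_c\neq0$. By (16), $L|\Delta X_\sigma|$ is therefore bounded away from zero for at least one $\sigma$, while $\Delta Y=O(L^{-2})$.

If the states differ by two or more pairs, (18) and (22) show that the matrix element of $\mathcal H_n$ is $O(L^{-1/3})$. If they differ by one pair $p\to\tilde p$ at the edge $(\alpha,\iota)$, then
$$\frac L{2\pi}\,\frac{\Delta Y}{\Delta X_\sigma}=\frac{v_\alpha}{\xi_\alpha^\sigma(Q_\alpha)}\Big(\frac{p+\tilde p}2+q_{\alpha\iota}\Big)+O(1/L).$$
The dressed charge cancels against the one in (18). What remains is $v_\alpha$ times the coefficient in (8). ∎

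The individual algebras can also be written in terms of electrons. Suppose that the four numbers $\pm v_c,\pm v_s$ are distinct. Let $\Pi_{\alpha\iota}$ be the cubic polynomial equal to one at $\iota v_\alpha$ and to zero at the other three. For $n\ne0$ define
$$\mathcal L_n^{\alpha\iota}=\frac1{v_\alpha}\,\Pi_{\alpha\iota}\Big(-\frac{\iota L}{2\pi n}\,{\rm ad}_H\Big)\mathcal H_{\iota n},\qquad {\rm ad}_H=[H,\,\cdot\,].\tag{23}$$
This is the Fourier mode of a density supported on at most nine sites. On a matrix element, ${\rm ad}_H$ acts as multiplication by $\Delta E$. Equations (10) and (16) therefore give
$$\langle\tilde I|\mathcal L_n^{\alpha\iota}|I\rangle=(\tilde I|\mathsf L_n^{\alpha\iota}|I)+O(L^{-1/3}).\tag{24}$$

Products are taken as in Refs. [3,5]: intermediate states are restricted to the tower, and $L\to\infty$ precedes $C\to\infty$. In this sense the operators (23) generate four commuting Virasoro algebras, one for each color and direction.

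The tensor–tensor correlation function now gives the anomaly of each branch. Let $|0\rangle$ be the reference state of a tower, and sum over the states of level $n$ at the edge $(\alpha,+)$. By (10),
$$\lim_{L\to\infty}\sum_{\tilde I}|\langle\tilde I|\mathcal H_{-n}|0\rangle|^2=v_\alpha^2\sum_{p=-n+1/2}^{-1/2}\Big(p+\frac n2+q_{\alpha+}\Big)^2=v_\alpha^2\Big[\frac{n^3-n}{12}+2nh_\alpha^+\Big].\tag{25}$$
Thus $c_\alpha=1$ for both colors.

## VII. CONCLUDING REMARKS

The preceding sections complete route (ii) for the Hubbard chain at the level of electron operators, and extend Ref. [1] in three respects.

First, the decoupling of the stress tensor into branches with different velocities is derived from the lattice energy density. No linearized Hamiltonian is assumed.

Second, the generators realized by the chain are the sums (8) of one-pair operators. They differ from the products of pair operators written in Eq. (56) of Ref. [1]: matrix elements that create several pairs vanish in the limit.

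Third, the relation between the stress tensor and the currents has an exact form, Eq. (11), at finite size and away from the critical point.

Finally, we state the limits of the result. Theorem 1 concerns matrix elements within a tower and does not assert norm convergence. We neither use nor prove that the towers exhaust the low-energy spectrum. Half filling and zero field are not covered. The curve $Q_c=\pi/2$ is also excluded, because $\omega_c$ vanishes there; Theorem 2 and Lemma 3 remain valid on it.

## APPENDIX A: A DEGREE BOUND AND THE PAIR IDENTITY

We use three properties of (3).

- It is homogeneous of degree $M(N-1)$ in $(\lambda,\Lambda,u)$, and has degree at most $M$ in each $\lambda_j$.
- It satisfies the *wheel condition*: it vanishes if $\Lambda_1=\lambda_j+iu$ and $\Lambda_2=\lambda_j-iu$. Indeed, a nonzero term would need $\Lambda_1$ in a slot $\le j$ and $\Lambda_2$ in a slot $\ge j$, and would then contain the factor $\Lambda_1-\Lambda_2-2iu=0$.
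- At $u=0$ it makes (2) a free-fermion wave function.

At $u=0$, taking the $\Lambda$'s among the $\lambda$'s gives the spin basis vectors. Hence, for generic $\lambda$, the vectors $w$ span the space with $M$ down spins. A linear identity proved for all $w$ with $2M\le N$ therefore holds for every amplitude obeying (4) with $2M\le N$. Spin reversal then covers the remaining $M$.

Give the monomial $\prod z_j^{m_j}\prod\Lambda_a^{l_a}$ the degree $\sum|m_j|+\sum l_a$.

**Lemma 4.** *Let $2M\le N$. Let $f\neq0$ be an antisymmetric Laurent polynomial in the $z_j$, with exponents in $[-M,M]$, and a symmetric polynomial in the $\Lambda_a$. If $f$ satisfies the wheel condition, it contains a monomial of degree at least $M(N-1)$. For two such sets of variables the bound is $2M(N-1)$.*

*Proof.* The exponents of the $z_j$ in any monomial are distinct. Thus $N\le2M+1$ and $\sum|m_j|\ge\lfloor N^2/4\rfloor$.

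On the hyperplane $\Lambda_1=\Lambda_2+2iu$, the function $f$ has $N+1>2M$ zeros in $z_1$: the other $z_j$, and the two solutions of $\lambda_1=\Lambda_2+iu$. So it vanishes on that hyperplane, and $\prod_{a\ne b}(\Lambda_a-\Lambda_b-2iu)$ divides $f$.

For $N=2M$ and $N=2M+1$, we have $\lfloor N^2/4\rfloor+M(M-1)=M(N-1)$. With two sets of variables both products divide $f$, and the degrees add. ∎

We now prove (14) when other electrons occupy the site $x$. Its right side is then zero. Fix the spins and rapidities outside the three or four slots involved. This reduces the claim to $f=\Gamma_0+\Gamma_{-1}=0$ for $(N,M)=(3,1)$ and $(4,2)$, with the other electrons at $0$.

Up to sign, the coefficient of a plane wave in $d$ is
$$w^{\uparrow\downarrow}(\dots,\lambda,\mu,\dots)-w^{\downarrow\uparrow}(\dots,\mu,\lambda,\dots).$$
It is divisible by $u$. It has degree at most $M-1$ in $\mu$, and also in $\lambda$, because the leading terms cancel. Thus $f$ has exponents in $[-M,M]$, and its part of order $u^m$ has degree at most $M(N-1)+1-m$.

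By the two-body condition, $\Gamma_x$ is obtained from $U\psi^{\uparrow\downarrow}(x,x)$ by dividing each plane wave by $1+(z_jz_l)^{-1}$, where $z_j,z_l$ belong to the pair. At first order in $u$ we may use the free wave function, for which the position of the pair of slots is immaterial. At that order $f$ is $U$ times a free wave function with at least three electrons on one site, and so it vanishes.

The degree of $f$ is therefore less than $M(N-1)$, and Lemma 4 gives $f=0$.

## APPENDIX B: TWISTED OVERLAPS

### 1. Reduction to a rational chain

Let $\tilde\psi^*$ denote (2) with $z\to1/\tilde z$, $\lambda\to\tilde\lambda$, $\Lambda\to\tilde\Lambda$ and $u\to-u$. Let $\mathcal S$ be the sum of $\tilde\psi^*\psi$ over all configurations on $\mathbb Z$, with a weight $e^{2\pi i\phi}$ for each $\sigma$ electron at $x\le0$. Distances are summed outward from the origin as geometric series. Each plane wave then yields factors $1/(1-y)$ or $y/(1-y)$, with $y=\prod_Jz_j/\prod_{\tilde J}\tilde z_l$ and $|J|=|\tilde J|$.

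Let $\mathcal S^{tJ}$ be the same sum with double occupancy excluded and $z$ replaced by $\zeta=(\lambda+iu)/(\lambda-iu)$. In that case (2) is the Bethe function of the supersymmetric $t$–$J$ chain [20]. Three facts hold in both models.

(a) The half-line sums have no poles at $y=1$ for $|J|\ge2$. The residue contains the overlap, modulo translations, of two $|J|$-particle eigenfunctions with equal momenta. Their energies differ at a generic point of $y=1$, so this overlap vanishes by summation by parts.

(b) The sum over $1\le x_j\le L$ is $\sum_{J,\tilde J}y^L$ times products of two half-line sums, anchored at $1$ and at $L$. Substitute for each $z_j^L$ and $\tilde z_l^L$ the value prescribed by (5), and let $\Lambda,\tilde\Lambda$ solve the spin equations. The boundary condition then moves the second group of electrons to $x\le0$, and the result is $\mathcal S$. Thus $\mathcal O=\mathcal S$ whenever all $z_j\ne\tilde z_l$ (compare Ref. [15]).

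(c) The pole at $z_1=\tilde z_1$ comes from terms in which this particle is outermost. Its residue is a linear combination of $(N-1)$-particle sums. The coefficients are built from (4) and the twist, so they are the same in both models.

Put $\mathcal C(z)=\det[z_j/(\tilde z_l-z_j)]$ and $\Phi=\mathcal S^{tJ}/\mathcal C(\zeta)$. We claim that
$$\mathcal S=\mathcal C(z)\,\Phi.\tag{B1}$$

The sum $\mathcal S^{tJ}$ is antisymmetric, and it vanishes at $\zeta_j=0$ and at $\tilde\zeta_l=\infty$. Together with (a), this shows that $\Phi$ is a polynomial, of degree at most $M$ in each $\lambda_j$ and $\tilde\lambda_l$. It satisfies the wheel conditions, and it is homogeneous of degree $2M(N-1)$ when $u$ is counted.

If both spins are present, the free-fermion value of $\mathcal S$ is zero, since an untwisted electron contributes $\sum_{x\in\mathbb Z}y^x=0$. As $u\to0$, the determinant $\mathcal C(\zeta)$ is of order $u^{-N}$. The term of that order in $\mathcal S^{tJ}$ is the free continuum overlap, which vanishes for the same reason. Hence $u$ divides $\Phi$.

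We prove (B1) by induction on $N$, for all amplitudes and both $\sigma$. The case $N=1$ is immediate. By Appendix A we may take the amplitudes (3) with $2M\le N$.

By (a), (c) and the induction hypothesis, $\mathcal S-\mathcal C(z)\Phi$ is a Laurent polynomial. Its exponents lie in $[-M,M]$, since the geometric factors stay bounded as one variable tends to $0$ or $\infty$. If $M=0$, it vanishes by antisymmetry.

Otherwise scale each $z_j,\tilde z_l$ by $\kappa^{\pm1}$, with any choice of signs, and all $\Lambda,\tilde\Lambda$ by $\kappa\to\infty$. The geometric factors generically remain bounded, and the leading amplitudes are the free ones. Both terms are therefore $o(\kappa^{2M(N-1)})$. Every monomial of the difference then has degree below $2M(N-1)$, and Lemma 4 proves (B1).

### 2. The determinant

We use the notation of Ref. [14], with coupling $\gamma=2iu$:
$$g(x,y)=\frac\gamma{x-y},\qquad f=1+g,\qquad h=f/g,\qquad t=g/h .$$
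A set in an argument means a product over that set. The bosonic roots are the $\Lambda_a$, and the fermionic roots are $v_j=\lambda_j-iu$. The vacuum ratios of the $t$–$J$ chain are $r_1=1$ and $r_3=\zeta^L$.

Iterating the coproduct formulas of Ref. [21] down to single sites reproduces (2) and (3). Up to constants, the algebraic Bethe vector and its dual are
$$\frac{\psi}{\prod_{j<l}(\lambda_j-\lambda_l)\prod_j(\lambda_j+iu)\,h(v,\Lambda)},\qquad \frac{r_3(\tilde v)\,\tilde\psi^*}{\prod_{j<l}(\tilde\lambda_j-\tilde\lambda_l)\prod_j(\tilde\lambda_j-iu)\,h(\tilde v,\tilde\Lambda)} .$$
This holds for every length. The expansion in (b) therefore agrees, coefficient by coefficient, with the sum formula of Ref. [14], in which the values of $r_3$ are free parameters. Let $S$ be that sum formula with the Bethe equations substituted. Then
$$\Phi\propto\frac{h(v,\Lambda)}{g(\tilde v,\tilde\Lambda)\,g(\tilde v,v)}\;S,\tag{B2}$$
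where the omitted factor is a nonzero constant times a power of $e^{2\pi i\phi}$.

With $\kappa_\alpha=e^{2\pi i\phi e_\alpha^\sigma}$, define
$$A(x)=\frac{f(v,x)h(\tilde\Lambda,x)}{f(\tilde v,x)h(\Lambda,x)},\qquad B(x)=\frac{h(x,\tilde\Lambda)}{\kappa_s\,h(x,\Lambda)},\qquad D(x)=1-\kappa_c\frac{f(x,\tilde\Lambda)}{f(x,\Lambda)},$$
$$R(x)=\prod_j\frac{x-v_j}{x-\tilde v_j},\qquad \tau(x,y)=g(y,x)+\frac{\kappa_c\kappa_s}{h(x,y)} .$$
The second paper of Ref. [14] evaluates the scalar product of a twisted on-shell and an on-shell vector. In the present variables its result is
$$\begin{aligned}
S={}&f(\tilde v,\Lambda)\,h(\Lambda,\Lambda)\prod_{a<b}g(\Lambda_b,\Lambda_a)g(\tilde\Lambda_a,\tilde\Lambda_b)\prod_{j\ne l}g(\tilde v_j,\tilde v_l)\\
&\times\det\begin{pmatrix}t(\tilde\Lambda_a,\Lambda_b)A(\Lambda_b)+t(\Lambda_b,\tilde\Lambda_a)B(\Lambda_b)&t(\tilde v_l,\tilde\Lambda_a)B(\tilde v_l)\\[2pt] \tau(\tilde v_j,\Lambda_b)/R(\Lambda_b)&\delta_{jl}\,\gamma D(\tilde v_l)/{\rm Res}_{\tilde v_l}R\end{pmatrix}.
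\end{aligned}\tag{B3}$$

### 3. Proof of Eq. (21)

We extract Cauchy determinants and rewrite the remainder as a Fredholm determinant, following the method of Ref. [7]. From the definitions,
$$D(\lambda-iu)=1-e^{2\pi iF_c},\qquad A/B=e^{2\pi iF_s}.$$
On $|\phi|=L^{-2/3}$, Eq. (20) and Lemma 1 show that $D$ has no zeros in a fixed neighborhood of $[-1,1]-iu$. Likewise $A-B$ has none in a fixed neighborhood of $[-Q_s,Q_s]$. All contours below lie in these neighborhoods and enclose the respective segments. The same estimate shows that bra and ket share no $k$ and no $\Lambda$.

The Schur complement of the diagonal block in (B3) has entries
$$g(\tilde\Lambda_a,\Lambda_b)\,(A-B)(\Lambda_b)-\gamma\,\mathcal K(\tilde\Lambda_a,\Lambda_b),$$
where
$$\mathcal K(\lambda,\mu)=\frac{A(\mu)}{\lambda-\mu+\gamma}+\frac{B(\mu)}{\mu-\lambda+\gamma}+\oint\frac{dx}{2\pi i}\,\frac{R(x)-1}{D(x)}\,\frac{B(x)\,t(x,\lambda)\,\tau(x,\mu)}{\gamma^2R(\mu)} .$$

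Put $R_s(\lambda)=\prod_a(\lambda-\tilde\Lambda_a)/(\lambda-\Lambda_a)$. Its partial fraction expansion gives
$$\mathcal K(\tilde\Lambda_a,\mu)=-\sum_b\frac{{\rm Res}_{\Lambda_b}R_s}{\tilde\Lambda_a-\Lambda_b}\,\hat{\mathcal K}(\Lambda_b,\mu),\qquad \hat{\mathcal K}(\lambda,\mu)=\oint\frac{dx}{2\pi i}\,\frac{\mathcal K(x,\mu)}{R_s(x)(x-\lambda)} .$$
The determinant of the Schur complement is therefore $\det[g(\tilde\Lambda_a,\Lambda_b)]\prod_b(A-B)(\Lambda_b)$ times
$$\mathcal F={\rm Det}\Big[1+\frac1{2\pi i}\,\frac{R_s(\lambda)-1}{A(\lambda)-B(\lambda)}\,\hat{\mathcal K}(\lambda,\mu)\Big],$$
taken on a contour inside the one defining $\hat{\mathcal K}$. Combining (B1)–(B3), we find
$$\mathcal O\propto\Xi\;\mathcal C(z)\prod_lD(\tilde v_l)\;\det[g(\tilde\Lambda_a,\Lambda_b)]\prod_b(A-B)(\Lambda_b)\;\mathcal F,\tag{B4}$$
where
$$\Xi=\frac{h(v,\Lambda)f(\tilde v,\Lambda)h(\Lambda,\Lambda)}{g(\tilde v,\tilde\Lambda)}\prod_{a<b}g(\Lambda_b,\Lambda_a)g(\tilde\Lambda_a,\tilde\Lambda_b).$$

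For $Q_c>\pi/2$, different momenta may have equal sines. The contour expression for $\Phi$ is regular there and holds by continuity. Indeed, the spin equations can be solved as the $\lambda_j,\tilde\lambda_l$ vary, because their Jacobian discretizes the invertible operator $1+K_2$.

By (15), on the contours,
$$\frac{R(\lambda-iu)-1}{\phi}=\int_{-\sin Q_c}^{\sin Q_c}\frac{\xi_c^\sigma(y)\,dy}{\lambda-y}+O(L^{-1/3}),$$
$$\frac{R_s(\lambda)-1}\phi=-\int_{-Q_s}^{Q_s}\frac{\xi^\sigma_s(y)\,dy}{\lambda-y}+O(L^{-1/3}).$$
The functions $A$, $B$, $R$ and $R_s$ are $1+O(|\phi|)$ on the contours where they occur. The dressed charges cancel against those in (20) when residues are taken. Since a Fredholm determinant is locally Lipschitz in the supremum norm of its kernel,
$$\mathcal F={\rm Det}_{[-Q_s,Q_s]}(1+K_2-K_11_cK_1)+O(L^{-1/3}).$$
The limit does not depend on the states, and it is nonzero by Lemma 1.

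Finally, divide (B4) by $\mathcal F\det\mathsf A^c\det\mathsf A^s$. The quotient consists of nonvanishing factors that depend on one state alone, and of factors $\exp\sum_{l,m}\varphi(\tilde\theta_l,\theta_m)$. Each $\varphi$ is analytic near the real domain, being built from logarithms of $\tilde\lambda-\lambda\pm iu$ and $\tilde\lambda-\lambda\pm2iu$.

Let $\theta^0$ be the roots of the untwisted reference state. By (15),
$$\sum_{l,m}\big[\varphi(\tilde\theta_l,\theta_m)-\varphi(\tilde\theta_l,\theta^0_m)-\varphi(\theta^0_l,\theta_m)+\varphi(\theta_l^0,\theta_m^0)\big]=O(|\phi|/L).$$
The quotient thus factorizes, up to $1+O(|\phi|/L)$, into a bra factor and a ket factor with the properties stated in Sec. V. This proves (21). ∎
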